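\documentclass[letterpaper,10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\SIR}{C^{\mathrm{iud}}_{\mathrm{BDC}}}

\title{On the Subsequence-Weight Formula\\for the Deletion Channel: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyengar, Siegel and Wolf expressed the symmetric information rate of the binary deletion channel through a limit of series in subsequence weights. We give a short, self-contained proof of their theorem for every deletion probability $p\in[0,1)$. The key observation is that the $i$th series is exactly a constant minus the $i$th increment of a finite-horizon entropy, so that successive series telescope. The argument also bounds the error made by stopping at any finite $i$, and it recovers their formula for the Markov-$1$ rate of the binary replication channel. A separate coupling argument shortens the proof of their finite-state approximation of the symmetric deletion-replication channel.
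\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} a channel deletes or repeats symbols, the receiver no longer knows which input produced which output. Dobrushin \cite{dob} showed that mutual information still governs reliable communication over such channels, but exact expressions for information rates are scarce. Iyengar, Siegel and Wolf \cite{isw} found one for the deletion channel with uniform inputs. It measures the uncertainty in the origin of the first output symbol when the input, the output and the origin of the $i$th output symbol are known, and then lets $i$ grow.

In \cite{isw} these uncertainties enter as lower bounds on an entropy conditioned on two infinite sequences. That entropy must be related to the information rate, and the bounds must be shown to converge to it. In this paper we bypass it altogether. Expanding one entropy in two ways gives the sum of the first $k$ uncertainties exactly, and the theorem follows on dividing by $k$.

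Section \ref{sec_sec} defines the channels and compares our argument with earlier ones. Section \ref{sec_model} proves the telescoping identity. Section \ref{sec_dord} deduces the main theorem and its counterpart for replications. Section \ref{sec_drc} treats finite-state approximations, and Section \ref{sec_conc} concludes.

\section{Synchronization Error Channels}\label{sec_sec}

\begin{rem}[Notation]
We write $[m:n]=\{m,\dots,n\}$, $[n]=[1:n]$ and $X_{[m:n]}=(X_m,\dots,X_n)$; these are empty if $n<m$. The letters $\cX$ and $\cY$ denote whole processes. Logarithms are to base $2$, $h_2$ is the binary entropy function, $0\log0=0$ and $0^0=1$. Throughout, $p\in[0,1)$ and $q\triangleq1-p$.

We use the elementary properties of entropy \cite{ct}. In particular, the geometric law maximizes entropy on $\{0,1,\dots\}$ for a given mean, so any random variable $T$ with values in this set satisfies
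\begin{equation}\label{eq_maxent}
H(T)\le\log\big(e(1+\E T)\big).
\end{equation}
\end{rem}

\begin{defn}[Channels and Rates]
The \emph{binary deletion channel} (BDC) deletes each input bit independently with probability $p$. The \emph{binary replication channel} (BRC) independently replaces each input bit by $\ell\ge1$ copies with probability $qp^{\ell-1}$. If $\overline Y$ is the output string for the input $X_{[n]}$, the \emph{information rate} of the input process is $\lim_n\frac1nI(X_{[n]};\overline Y)$.

The \emph{symmetric information rate} (SIR) $C^{\mathrm{iud}}$ is the rate of independent, uniformly distributed (i.u.d.) bits. The \emph{Markov-$1$ rate} $C^{\mathcal M1}$ is the supremum of the rates of stationary, symmetric, first-order Markov inputs.\hfill$\square$
\end{defn}

\subsection{Prior work}

The proof of the SIR formula in \cite{isw} runs as follows. The channel is rewritten with a state process $Z_i$, and the mutual information is bounded by four terms. One term is expanded by a chain rule with a random number of summands, and the summands are replaced by their limit $H(Z_1\mid\cX,\cY)$. Conditioning further on $Z_i$ gives non-decreasing lower bounds, which are evaluated by counting subsequences. The theorem also requires that these bounds converge to $H(Z_1\mid\cX,\cY)$ and not to a smaller number. The arXiv text, which we follow, asserts this step without an argument.

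We know of no other proof of this formula, but there are related results. The closest is due to Ma, Ramchandran and Tse \cite[Lemma 2]{mrt}. It gives the SIR in terms of the limiting entropy of the first deletion indicator, conditioned on an input of fixed length and its output. This is a different sequence from that of \cite{isw}, where the number of \emph{outputs} is fixed. Drmota, Szpankowski and Viswanathan \cite{dsv} expressed the mutual information at fixed input length through subsequence counts. Jeong and Pernice \cite{jp} study such counts and pass between random and fixed output lengths by a coupling. Papailiopoulos \cite{pap} uses monotone bounds of the type in \cite{isw} to bound the capacity numerically. For replications, Drinea and Mitzenmacher \cite{dm} gave a different expression for the Markov-$1$ rate, and McBain and Viterbo \cite{mv} decompose the rate of a noisy version of the channel.

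The ideas we use have classical sources. Lemma \ref{lem_tel} adapts the identity of Kaimanovich and Vershik \cite{kv} for the entropy of the first step of a random walk on a group, given a later position. The change of time scale in Proposition \ref{prop_rate} is an elementary analogue of the Abramov-type formula for such walks \cite{for}. Corollary \ref{cor_err} follows the pattern of the standard two-sided bounds on the entropy rate of a hidden Markov process \cite[Sec.~4.5]{ct}. None of these results is assumed below.

\subsection{Contributions}

The complete proof of the main theorem, Theorem \ref{thm_bdc}, consists of Lemma \ref{lem_tel}, Proposition \ref{prop_rate} and a count of subsets. The channel representation, the monotonicity of the bounds and the count come from \cite{isw}, and we prove what we need of them. Our contribution is the link between these bounds and the information rate. The exact identity \eqref{eq_tel} and a comparison of two output prefixes replace the four-term bound, the chain rule of random length, the termwise limit and the convergence step.

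The remaining results are not needed for Theorem \ref{thm_bdc}. Corollary \ref{cor_err} adds an error bound and supplies the convergence step of \cite{isw}. Theorem \ref{thm_brc} and Proposition \ref{prop_sdrc} reprove the Markov-$1$ formula and the approximation result for the symmetric channel. We do not revisit the small-$p$ expansions or the numerical estimates of \cite{isw}.

\section{Timing Synchronization Error Channels}\label{sec_model}

\subsection{Channel Model}

\begin{defn}[Index Process]\label{def_model}
Let $\cX=(X_t)_{t\ge0}$ be a stationary binary process. The \emph{index process} $0=\Gamma_0\le\Gamma_1\le\cdots$ is a random walk, independent of $\cX$, whose i.i.d.\ steps are non-negative integers with finite positive mean. Set
\[
Y_i\triangleq X_{\Gamma_i},\qquad \cY\triangleq(Y_i)_{i\ge1},\qquad N_n\triangleq\max\{i:\Gamma_i\le n\}.
\]
The \emph{state} of \cite{isw} is $Z_i\triangleq i-\Gamma_i$. Note that $Z_0=0$ and that $\cX$ includes $X_0$.\hfill$\square$
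\end{defn}

\begin{eg}[BDC]\label{eg_bdc}
Pass $X_1,X_2,\dots$ through the BDC, and let $\Gamma_i$ be the position of the $i$th surviving bit. The steps are i.i.d.\ with $\Prob(\Gamma_1=t)=p^{t-1}q$ for $t\ge1$, so $H(\Gamma_1)=h_2(p)/q$. The output for $X_{[n]}$ is $Y_{[N_n]}$, and $N_n$ is binomial with parameters $n$ and $q$. This output depends on $\cX$ only through $X_{[n]}$, so $I(X_{[n]};Y_{[N_n]})=I(\cX;Y_{[N_n]})$.\hfill$\square$
\end{eg}

\subsection{An Identity for the Information Rate}

In the setting of Definition \ref{def_model}, put
\[
a_i\triangleq H(\Gamma_1\mid\Gamma_i,\cX,\cY)=H(Z_1\mid Z_i,\cX,\cY),\qquad i\ge1.
\]
All entropies below are finite by \eqref{eq_maxent}.

\begin{lem}[Telescoping]\label{lem_tel}
The sequence $a_i$ is non-decreasing, with a limit $a_\infty\le H(\Gamma_1)$. For every $k\ge0$,
\begin{equation}\label{eq_tel}
F_k\triangleq H(\Gamma_k,Y_{[k]}\mid\cX)=kH(\Gamma_1)-\sum_{i=1}^ka_i .
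\end{equation}
\end{lem}
\begin{IEEEproof}
Let $S$ be the sequence of steps after time $i$. It is independent of $(\cX,\Gamma_{[i]})$. Together with $(\Gamma_i,Y_{[i]},\cX)$, it determines $\cY$ and every $\Gamma_j$ with $j\ge i$. Hence, for $j\ge i$,
\[
a_i\le H(\Gamma_1\mid\Gamma_i,Y_{[i]},\cX)=H(\Gamma_1\mid\Gamma_i,Y_{[i]},\cX,S)\le a_j\le H(\Gamma_1).
\]
This proves the first claim, and the case $j=i$ gives $a_i=H(\Gamma_1\mid\Gamma_i,Y_{[i]},\cX)$.

Now expand $H(\Gamma_1,\Gamma_i,Y_{[i]}\mid\cX)$ in two orders:
\begin{equation}\label{eq_two}
F_i+a_i=H(\Gamma_1)+H(\Gamma_i,Y_{[i]}\mid\Gamma_1,\cX)=H(\Gamma_1)+F_{i-1}.
\end{equation}
To see the last equality, condition on $\Gamma_1=t$. Then $Y_1=X_t$ is known from $\cX$, and $(\Gamma_i-t,Y_{[2:i]})$ results from $i-1$ fresh steps on the input $(X_{t+j})_{j\ge0}$, which has the same law as $\cX$. Summing \eqref{eq_two} over $i\in[k]$, with $F_0=0$, gives \eqref{eq_tel}.
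\end{IEEEproof}

\begin{prop}[Information Rate]\label{prop_rate}
Suppose that $\cH(\cY)\triangleq\lim_k\frac1kH(Y_{[k]})$ exists and that $\E|N_n-\rho n|=o(n)$ for some $\rho>0$. Then
\[
\lim_{n\to\infty}\frac1nI(\cX;Y_{[N_n]})=\rho\big(\cH(\cY)-H(\Gamma_1)+a_\infty\big).
\]
\end{prop}
\begin{IEEEproof}
By \eqref{eq_maxent}, $H(Y_{[k]}\mid\cX)$ differs from $F_k$ by at most $H(\Gamma_k)=O(\log k)$. Dividing \eqref{eq_tel} by $k$ therefore gives
\[
\tfrac1kI(\cX;Y_{[k]})\to\cH(\cY)-H(\Gamma_1)+a_\infty .
\]
Take $k=\lceil\rho n\rceil$. Each of the strings $Y_{[k]}$ and $Y_{[N_n]}$ is determined by the other, the value of $N_n$, and at most $|N_n-k|$ further bits. Thus, using \eqref{eq_maxent} again,
\[
\big|I(\cX;Y_{[N_n]})-I(\cX;Y_{[k]})\big|\le H(N_n)+\E|N_n-k|=o(n).
\]
Since $k/n\to\rho$, the claim follows.
\end{IEEEproof}

\section{Channels with Deletions or Replications}\label{sec_dord}

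\subsection{Information Rates for the BDC}

\begin{defn}[Subsequence Weights]
For binary strings $x$ and $y$, let $w_y(x)$ be the number of sets of positions of $x$ that spell $y$ when read in increasing order. The empty string $y$ has weight $1$.\hfill$\square$
\end{defn}

For $m\ge0$, set $\mathfrak H^{(1)}_m\triangleq0$, and for $i\ge2$ set
\begin{equation}\label{eq_him}
\mathfrak H^{(i)}_m\triangleq\sum_{x\in\{0,1\}^{m+i-1}}\ \sum_{y\in\{0,1\}^{i-1}}
\frac{w_y(x)}{2^{m+i-1}\binom{m+i-1}{m}}\Big(-\sum_{t=1}^{m+1}\pi_t(x,y)\log\pi_t(x,y)\Big),
\end{equation}
where pairs with $w_y(x)=0$ are omitted and
\[
\pi_t(x,y)\triangleq\mathbf 1_{\{x_t=y_1\}}\frac{w_{y_{[2:i-1]}}(x_{[t+1:m+i-1]})}{w_y(x)} .
\]
This is the quantity of \cite{isw}, with the summation variable $z$ used there replaced by $t=1-z$.

\begin{thm}[SIR for the BDC \cite{isw}]\label{thm_bdc}
Let $\psi_{i,m}\triangleq\binom{m+i-1}{m}\mathfrak H^{(i)}_m$. For every $p\in[0,1)$,
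\[
\SIR=1-p-h_2(p)+(1-p)\lim_{i\to\infty}\sum_{m\ge0}\psi_{i,m}\,p^m(1-p)^i ,
\]
and the series is non-decreasing in $i$. Moreover, $\mathfrak H^{(i)}_m=H(Z_1\mid Z_i=-m,\cX,\cY)$ for i.u.d.\ $\cX$ whenever $\Prob(Z_i=-m)>0$.
\end{thm}
\begin{IEEEproof}
Take $\cX$ i.u.d.\ in Example \ref{eg_bdc}. The indices $\Gamma_i$ are distinct and independent of $\cX$, so $\cH(\cY)=1$. Also $\E|N_n-qn|\le\sqrt{npq}$. Proposition \ref{prop_rate} with $\rho=q$ gives
\begin{equation}\label{eq_sir}
\SIR=q-h_2(p)+qa_\infty .
\end{equation}
It remains to check that $a_i$ is the $i$th series.

The event $Z_i=-m$ is the event $\Gamma_i=m+i$. A path $\Gamma_{[i]}$ with this endpoint is specified by the $(i-1)$-subset $A=\{\Gamma_1,\dots,\Gamma_{i-1}\}$ of $[m+i-1]$, and each such path has probability $p^mq^i$. Hence
\[
a_i=\sum_{m\ge0}\binom{m+i-1}{m}p^mq^i\,H(\Gamma_1\mid\Gamma_i=m+i,\cX,\cY).
\]
The last entropy is zero for $i=1$. For $i\ge2$, condition on $\Gamma_i=m+i$, so that $A$ is uniform and independent of $\cX$. The inputs outside $[m+i-1]$ and the outputs $Y_j$, $j\ge i$, are jointly independent of $(A,X_{[m+i-1]})$, and can be dropped from the conditioning. What remains is $(X_{[m+i-1]},Y_{[i-1]})$, which equals $(x,y)$ with probability $w_y(x)\big/\big(2^{m+i-1}\binom{m+i-1}{m}\big)$. Given this value, $A$ is uniform over the $w_y(x)$ sets that spell $y$, and a fraction $\pi_t(x,y)$ of them have least element $t$. Since $\Gamma_1=\min A$, the entropy equals \eqref{eq_him}.
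\end{IEEEproof}

This completes the proof of the main theorem. The same expansion shows how quickly the lower bounds $D_k^{\mathrm{iud}}\triangleq q-h_2(p)+qa_k$ of \cite{isw} approach the SIR.

\begin{cor}[Error Bound]\label{cor_err}
For the BDC with i.u.d.\ inputs, $a_\infty=H(Z_1\mid\cX,\cY)$, and for every $k\ge1$,
\[
0\le\SIR-D_k^{\mathrm{iud}}\le\frac qk\log\big(e(1+k/q)\big).
\]
\end{cor}
\begin{IEEEproof}
The sequence $b_i\triangleq H(\Gamma_1\mid Y_{[i]},\cX)$ is non-increasing, and
\[
a_k\le a_\infty\le H(\Gamma_1\mid\cX,\cY)\le b_k .
\]
Expanding $H(\Gamma_1,Y_{[i]}\mid\cX)$ as in \eqref{eq_two} and summing gives $H(Y_{[k]}\mid\cX)=kH(\Gamma_1)-\sum_{i=1}^kb_i$. Subtract this from \eqref{eq_tel}. Since $b_i-a_i$ is non-increasing,
\[
k(b_k-a_k)\le\sum_{i=1}^k(b_i-a_i)=H(\Gamma_k\mid Y_{[k]},\cX)\le\log\big(e(1+k/q)\big),
\]
where we used \eqref{eq_maxent} and $\E\Gamma_k=k/q$. Both claims follow from these two displays and \eqref{eq_sir}.
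\end{IEEEproof}

\subsection{Information Rates for the BRC}

Let the steps in Definition \ref{def_model} equal $0$ with probability $p$ and $1$ with probability $q$. The walk then spends $\ell\ge1$ time instants at each site with probability $qp^{\ell-1}$, independently over sites. Thus $Y_{[0:N_n]}$ is the BRC output for the input $X_{[0:n]}$. Dropping $Y_0$ changes the mutual information by at most one bit, so the information rate is again $\lim_n\frac1nI(\cX;Y_{[N_n]})$. Since $N_n+1$ is a sum of $n+1$ independent geometric variables of mean $1/q$, we have $\E|N_n-n/q|=O(\sqrt n)$.

\begin{thm}[Markov-$1$ Rate for the BRC \cite{isw}]\label{thm_brc}
Let $p\in(0,1)$, $\alpha\in(0,1]$ and $s\triangleq p+(1-\alpha)q$. The stationary symmetric Markov input with $\Prob(X_{t+1}\ne X_t)=\alpha$ has information rate
\[
R(\alpha)=h_2(\alpha)+\alpha\sum_{l\ge1}\Big(\frac{(1-\alpha)q}{p}\Big)^l\sum_{k\ge l}\binom klp^kh_2\Big(\frac lk\Big)-\frac sq\,h_2\Big(\frac ps\Big),
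\]
and $C^{\mathcal M1}_{\mathrm{BRC}}=\max_\alpha R(\alpha)$.
\end{thm}
\begin{IEEEproof}
Each step either stays in place, advances to an equal bit, or advances to a different bit. These three types are i.i.d., with probabilities $p$, $(1-\alpha)q$ and $\alpha q$, and are independent of $X_0$. The output changes exactly at steps of the third type, so $\cH(\cY)=h_2(\alpha q)$. Computing the entropy of one type by two different groupings gives $h_2(p)+qh_2(\alpha)=h_2(\alpha q)+sh_2(p/s)$. By Proposition \ref{prop_rate} with $\rho=1/q$, the rate is
\begin{equation}\label{eq_brc}
\frac{h_2(\alpha q)-h_2(p)+a_\infty}{q}=h_2(\alpha)-\frac sq\,h_2\Big(\frac ps\Big)+\frac{a_\infty}q .
\end{equation}

Let $K$ be the number of steps before the first step of the third type, and let $L=\Gamma_K$. Then
\[
\Prob(K=k,L=l)=\alpha q\binom kl\big((1-\alpha)q\big)^lp^{k-l}.
\]
Both are functions of $(\cX,\cY)$, because $L+1$ and $K+1$ are the lengths of the initial runs of equal bits in $\cX$ and in $(X_0,Y_1,Y_2,\dots)$. Given $X_0$, $K$, $L$ and all later types, the $\binom KL$ arrangements of the first $K$ types are equally likely. They all yield the same $\cX$ and $\cY$, and the same $\Gamma_i$ if $K\le i$. Therefore $\Prob(\Gamma_1=1\mid\Gamma_i,\cX,\cY)=L/K$ when $1\le K\le i$, while $\Gamma_1=1$ when $K=0$. Since $\Gamma_1$ is binary and $\Prob(K>i)\to0$,
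\[
a_\infty=\sum_{k\ge l\ge1}\Prob(K=k,L=l)\,h_2(l/k).
\]
Substituting in \eqref{eq_brc} gives $R(\alpha)$.

The terms with a given $k$ sum to at most $s^k$, so the series converges locally uniformly and $R$ is continuous on $(0,1]$. Also $0\le R(\alpha)\le h_2(\alpha)\to0$ as $\alpha\to0$, and the input with $\alpha=0$ has rate zero. Hence the supremum is attained.
\end{IEEEproof}

\section{Channels with Deletions and Replications}\label{sec_drc}

The \emph{symmetric deletion-replication channel} (SDRC) and its finite-state approximations in \cite{isw} can be built on one probability space. Let $\Xi_1,\Xi_2,\dots$ be i.i.d.\ and independent of the input, with $\Prob(\Xi_1=1)=p$ and $\Prob(\Xi_1=-\ell)=q^2p^\ell$ for $\ell\ge0$. Their mean is $0$ and their variance is $2p/q$. Let $Z_i=\Xi_1+\dots+\Xi_i$. For $m\ge1$, let $Z_0^{(m)}=0$, and let $Z_i^{(m)}$ be the point of $[-m:m]$ nearest to $Z_{i-1}^{(m)}+\Xi_i$.

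Impose the boundary condition $\Xi_1\le0$, an event of probability $q$. The SDRC outputs, in order, the bits $X_{i-Z_i}$ for those $i\ge1$ with $i-Z_i\le n$. Its $m$th approximation does the same with $Z_i^{(m)}$ in place of $Z_i$. Let $I_n$ and $I^\star_{n,m}$ be the mutual informations between $X_{[n]}$ and these outputs, divided by $n$. The maximal inequality below is used as in \cite{isw}; the limit theorem for information densities invoked there is replaced by conditioning on one bit.

\begin{prop}[Approximating the SDRC]\label{prop_sdrc}
For every input distribution and all $n,m\ge1$,
\[
|I_n-I^\star_{n,m}|\le\frac{2p}{q^2}\cdot\frac{n+m}{m^2}+\frac1n .
\]
In particular, if $m(n)/\sqrt n\to\infty$, then $I^\star_{n,m(n)}$ converges to $\lim_nI_n$ whenever the latter exists.
\end{prop}
\begin{IEEEproof}
Let $B$ be the indicator of the event $\max_{i\le n+m}|Z_i|\ge m$. Kolmogorov's maximal inequality, with a factor $1/q$ for the boundary condition, gives $\Prob(B=1)\le2p(n+m)/(q^2m^2)$. If $B=0$, the two non-decreasing index sequences agree up to time $n+m$, when they already exceed $n$. The two outputs then coincide.

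Since $B$ is independent of the input, conditioning on $B$ raises each unnormalized mutual information by an amount in $[0,1]$. The two mutual informations agree given $B=0$, and both lie in $[0,n]$ given $B=1$. Hence $n|I_n-I^\star_{n,m}|\le n\Prob(B=1)+1$.
\end{IEEEproof}

\section{Conclusions}\label{sec_conc}

The $i$th subsequence-weight series of Iyengar, Siegel and Wolf equals the entropy of one step of the index process minus the $i$th increment of $H(\Gamma_k,Y_{[k]}\mid\cX)$. Their formula for the SIR of the BDC follows by averaging this identity, and stopping at the $k$th series costs $O((\log k)/k)$. The identity uses only a stationary input and i.i.d.\ steps, which is why it also gives the Markov-$1$ rate of the BRC.

\end{document}
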